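\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Capa}{Cap}

\begin{document}

\title[Milgrom's push-pull conjecture]{Attraction and repulsion in nonlinear media:\\ Milgrom's push-pull conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study forces between extended bodies whose potential solves the nonlinear Poisson equation $-\dv(\mu(|\nabla u|)\nabla u)=\rho$, as in modified Newtonian dynamics, Born--Infeld electrostatics and the theory of the $p$-Laplacian. We prove Milgrom's push-pull conjecture: if a positive body lies between two parallel planes, with only positive sources to the left and only negative sources to the right, then the force on it has no component to the right. In particular, two masses separated by a plane never repel, whatever their shapes. No symmetry or smallness is assumed, and the inequality is strict in media with a linear weak-field limit.
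\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We consider the nonlinear Poisson equation
\begin{equation}\label{e.main}
 -\dv \A(\nabla u)=\rho \quad\hbox{in } \R^n,\qquad \A(p)=\mu(|p|)\,p,
\end{equation}
in dimension $n\geq2$, with a bounded and compactly supported source $\rho$. The medium is described by the function $a(t)=t\mu(t)$. We assume that $a\in C^1(0,\infty)$ is positive and that, for some $\delta\in(0,1]$,
\begin{equation}\label{e.structure}
 \delta\leq \frac{t\,a'(t)}{a(t)}\leq \frac1\delta \quad\hbox{for all } t>0 .
\end{equation}
Examples are the $p$-Laplacian, $1<p<\infty$, and the Bekenstein--Milgrom formulation of modified Newtonian dynamics (MOND) \cite{BM}, where $n=3$ and, for instance, $\mu(t)=t/(1+t)$. Born--Infeld electrostatics, loaded soap films and subsonic flow reduce to this case, see Remark \ref{r.local}.

\begin{definition}
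A \emph{potential} of $\rho$ is a weak solution $u\in C^1(\R^n)$ of \eqref{e.main} with $\nabla u(x)\to0$ as $|x|\to\infty$. The \emph{force} on the part of $\rho$ lying in a set $E$ is $\int_E\rho\,\nabla u\,dx$.
\end{definition}

This is the gravitational sign convention. In electrostatics all forces are reversed.

When $\mu$ is constant the force is a sum of pair interactions, and its sign can be read off from Newton's law. Otherwise there is no superposition. Each body alters the medium through which the others interact, and it is not even clear that two masses attract. In 2002 Milgrom \cite{M02} proposed the \emph{push-pull conjecture}, which he restated in \cite{M12}. Place a body of positive density between two parallel planes, further positive sources to the left of both planes, and negative sources to the right of both. The conjecture is that the force on the middle body crosses the planes from right to left, so that the body is pulled by the positive sources and pushed by the negative ones. In this paper we prove this conjecture.

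\subsection{Main results}
Our first result shows that the force is well defined, and describes the potential at infinity. Call $Q=\int\rho$ and $\omega=|\partial B_1|$, and let
\begin{equation}\label{e.U}
 U(x):=-\sgn(Q)\int_1^{|x|}a^{-1}\Big(\frac{|Q|}{\omega\, r^{n-1}}\Big)\,dr
\end{equation}
be the potential of a point source of strength $Q$. In MOND it is logarithmically unbounded when $Q\neq0$.

\begin{theorem}[see Theorem \ref{t.far}]\label{t.main-far}
Every compactly supported $\rho\in L^\infty(\R^n)$ has a potential $u$. It is unique up to an additive constant, and $u-U$ has a finite limit at infinity.
\end{theorem}

Our second result is the conjecture itself. We write $x=(x_1,x')$.

\begin{theorem}\label{t.pushpull}
Let $u$ be a potential of a compactly supported $\rho\in L^\infty(\R^n)$, and let $t_0<t_1$. If $\rho\geq0$ in $\{x_1<t_1\}$ and $\rho\leq0$ in $\{x_1>t_1\}$, then
\begin{equation}\label{e.pushpull}
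 \int_{\{t_0<x_1<t_1\}}\rho\,\partial_1u\,dx\leq0 .
\end{equation}
\end{theorem}

Taking $t_1$ to the right of $\supp\rho$ gives the attraction of like bodies separated by a plane. Taking $t_0$ to the left of $\supp\rho$ gives the repulsion of unlike bodies. For media which are linear in the weak-field limit we also exclude equality.

\begin{theorem}\label{t.strict}
In the setting of Theorem \ref{t.pushpull} assume that $a\in C^1([0,\infty))$ and $a'(0)>0$. Suppose that $\supp\rho$ meets neither of the planes $\{x_1=t_0\}$, $\{x_1=t_1\}$, and that it meets both the slab between them and the complement of that slab. Then \eqref{e.pushpull} is strict.
\end{theorem}

In such a medium, therefore, rigid bodies of one sign which can be divided into two groups by a plane are never in equilibrium. When $\mu$ degenerates at $0$, as in MOND, we prove only the non-strict inequality \eqref{e.pushpull}. This is also the form in which the spherical case is proved in \cite[Appendix C]{M02}.

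\begin{remark}\label{r.local}
Suppose that $a$ is only given on an interval $(0,t_*)$, $t_*\leq\infty$, where it is $C^1$ with $a,a'>0$, and that \eqref{e.structure} holds near $t=0$. If $u$ is a $C^1$ solution with $|\nabla u|<t_*$ and $\nabla u\to0$, then $\sup|\nabla u|<t_*$. We can change $a$ beyond $\sup|\nabla u|$ so that \eqref{e.structure} holds for some $\delta$. So Theorems \ref{t.pushpull} and \ref{t.strict} apply to $u$. In particular, for strictly spacelike solutions of the Born--Infeld equation, $\mu(t)=(1-t^2)^{-1/2}$, like charges separated by a plane strictly repel and unlike charges strictly attract.
\end{remark}

There is also a consequence for the capacity
\[
 \Capa_p(K)=\inf\Big\{\int|\nabla v|^p\,dx:\ v\in C_c^\infty(\R^n),\ v\geq1\hbox{ on }K\Big\}.
\]

\begin{corollary}\label{c.cap}
Let $1<p<n$, and let $K_1\subset\{x_1<0\}$ and $K_2\subset\{x_1>0\}$ be compact. Then $t\mapsto\Capa_p(K_1\cup(K_2+te_1))$ is nondecreasing on $[0,\infty)$.
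\end{corollary}

The force in \eqref{e.pushpull} is the difference of the total normal stresses on the two planes, and the stress density has no sign. We compare $u$, on each plane $\{x_1=t\}$, with the source-free solution in a half-space having the same boundary values. That solution carries no total stress. Subtracting its stress density leaves a quantity with the sign of a product $h_Lh_R$, where $h_L$ detects the sources to the left of the plane and $h_R$ those to the right. This already settles the problem for two bodies. With three bodies $h_R$ may change sign. The main new point is that the negative part of the renormalized stress has an integral which is monotone in $t$, see Proposition \ref{p.monotone}.

\subsection{Comparison with previous literature}
Milgrom \cite{M02} introduced the problem and established special cases: two bodies which are mirror images of each other, two point charges, and the conjecture for a spherically symmetric middle body with radially decreasing density. These arguments use a symmetry of the bodies. Explicit forces between two point charges in planar Born--Infeld theory were computed by Ferraro and Lipchak \cite{FL}. We are not aware of an earlier result for bodies of arbitrary shape in a nonlinear medium, even when there are only two of them. For $p=2$ Corollary \ref{c.cap} is a case of the classical fact that contractions decrease Newtonian capacity \cite{Landkof}, which rests on the linear kernel. For other $p$, polarization \cite{BS} compares sets related by reflections, and no such relation is assumed here.

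The expression of the force through the stress tensor is taken from \cite{BM,M02}. The vanishing of the stress of a source-free solution is an identity of Rellich type \cite{Rellich}, and our monotonicity formula uses a form of Kato's inequality \cite{Kato}. For the $p$-Laplacian, asymptotics such as those of Theorem \ref{t.main-far} go back to Serrin \cite{Serrin} and Kichenassamy and V\'eron \cite{KV}. To handle general media we combine Harnack's inequality on spheres with a sliding family of explicit barriers, in the manner of the treatments of one-sided bounded exterior solutions by Armstrong, Sirakov and Smart \cite{ASS} and by Feldman and Kim \cite{FK}.

\subsection{Outline of the paper}
Section \ref{s.prelim} collects the elliptic estimates that we use. Section \ref{s.far} proves Theorem \ref{t.main-far} and shows that every potential is a limit of smooth, rapidly decaying solutions of regularized problems. Section \ref{s.pushpull} proves the monotonicity formula for those problems, and with it Theorem \ref{t.pushpull}. Section \ref{s.strict} contains the proofs of Theorem \ref{t.strict} and Corollary \ref{c.cap}.

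\section{Setting and preliminary results}\label{s.prelim}

\subsection{The medium and the comparison principle}
Call $f(p)=\int_0^{|p|}a(t)\,dt$, so that $f$ is strictly convex and $\A=Df$. By \eqref{e.structure},
\begin{equation}\label{e.doubling}
 \lambda^\delta a(t)\leq a(\lambda t)\leq\lambda^{1/\delta}a(t)\quad\hbox{for }\lambda\geq1,
\end{equation}
and $a^{-1}$ obeys the same bounds. The eigenvalues of $D\A(p)$ are $a'(|p|)$ and $a(|p|)/|p|$. If $m=|p|+|q|>0$, then
\[
 \A(p)-\A(q)=A(p,q)(p-q),\qquad A(p,q):=\int_0^1D\A(sp+(1-s)q)\,ds .
\]
Since $|sm-|q||\leq|sp+(1-s)q|\leq m$, \eqref{e.doubling} gives
\begin{equation}\label{e.secant}
 C^{-1}\frac{a(m)}{m}\,I\leq A(p,q)\leq C\frac{a(m)}{m}\,I,\qquad C=C(\delta).
\end{equation}
Testing with the positive part of a difference yields the usual comparison principle for weak solutions in bounded domains. We will use it without further comment.

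\subsection{Regularity and Harnack inequality}
The condition \eqref{e.structure} is invariant under $a\mapsto a(G\,\cdot)/a(G)$. So the results of Lieberman take the following scale invariant form.

\begin{theorem}[Lieberman {\cite[Section 1]{Lieberman}}]\label{t.lieberman}
There are $C\geq1$ and $\alpha\in(0,1)$, depending only on $n$ and $\delta$, so that the following holds for bounded weak solutions $u$ of $-\dv\A(\nabla u)=\rho$ in $B_r$.
\begin{enumerate}[label=(\roman*)]
\item If $G>0$, $\osc_{B_r}u\leq2rG$ and $r\|\rho\|_\infty\leq a(G)$, then for $x,y\in B_{r/2}$
\[
 |\nabla u(x)|\leq CG,\qquad|\nabla u(x)-\nabla u(y)|\leq CG\,(|x-y|/r)^\alpha .
\]
\item If $\rho=0$ and $u\geq0$, then $\sup_{B_{r/2}}u\leq C\inf_{B_{r/2}}u$.
\end{enumerate}
\end{theorem}

We record two consequences. The first converts a flux bound into a pointwise bound.

\begin{lemma}\label{l.point}
Let $u$ be a $C^1$ solution of $-\dv\A(\nabla u)=\rho$ in $B=B_r(x_0)$. Suppose that $G=|\nabla u(x_0)|>0$, that $|\nabla u|\leq\lambda G$ in $B$, that $r\|\rho\|_{L^\infty(B)}\leq a(G)$, and that
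\begin{equation}\label{e.flux}
 \int_Ba(|\nabla u|)|\nabla u|\,dx\leq M\osc_Bu .
\end{equation}
Then $r^{n-1}a(G)\leq C(n,\delta,\lambda)M$.
\end{lemma}

\begin{proof}
We have $\osc_Bu\leq2\lambda Gr$. By Theorem \ref{t.lieberman}(i), $|\nabla u|\geq G/2$ in $B_{cr}(x_0)$ with $c=c(n,\delta,\lambda)>0$. Hence $a(G/2)(G/2)|B_{cr}|\leq2\lambda GrM$, and we conclude by \eqref{e.doubling}.
\end{proof}

Since $n\geq2$, a Harnack inequality in balls can be chained around spheres. The next lemma is standard, compare \cite[Lemma 5.8]{ASS}.

\begin{lemma}\label{l.limit}
Let $h$ be continuous and bounded from below outside a ball, and let it satisfy the maximum principle in annuli. Suppose that there is $C_1$ so that, whenever $h+c\geq0$ near infinity for a constant $c$,
\begin{equation}\label{e.sphere}
 \max_{\partial B_R}(h+c)\leq C_1\min_{\partial B_R}(h+c)\quad\hbox{for all large }R .
\end{equation}
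Then $h$ has a limit in $(-\infty,+\infty]$ at infinity.
\end{lemma}

\begin{proof}
We may assume that $\liminf_{|x|\to\infty}h=0$. Given $\eta>0$, we have $h+\eta\geq0$ near infinity, and $\min_{\partial B_{R_j}}h\leq\eta$ for some $R_j\to\infty$. By \eqref{e.sphere}, $h\leq2C_1\eta$ on these spheres for large $j$, and so also between them.
\end{proof}

\subsection{Regular media}
We call $a$ \emph{regular} if it is smooth, satisfies \eqref{e.structure}, and is linear near $0$ and near $\infty$. Then $f$ is smooth and uniformly convex, and its derivatives of order two and higher are bounded. For regular $a$ and $\ep>0$ we will use the screened equation
\begin{equation}\label{e.screened}
 -\dv Df(\nabla u)+\ep u=\rho .
\end{equation}
Write $\Omega=\{x_1>0\}$ and $H^\infty=\bigcap_mH^m$.

\begin{lemma}\label{l.smooth}
Let $a$ be regular and $\ep>0$.
\begin{enumerate}[label=(\roman*)]
\item If $\rho\in C_c^\infty(\R^n)$, then \eqref{e.screened} has a unique solution in $H^1(\R^n)$, and it lies in $H^\infty(\R^n)$.
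\item If $g\in H^\infty(\R^{n-1})$, then \eqref{e.screened} with $\rho=0$ has a unique solution $w\in H^1(\Omega)$ with trace $g$, and $w\in H^\infty(\Omega)$. For each large integer $m$ the map $g\mapsto w$ extends, near $g$, to a $C^1$ map from $H^{m-1/2}(\R^{n-1})$ to $H^m(\Omega)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Minimizing the strictly convex energy gives a unique $H^1$ solution, which is bounded by the maximum principle. The interior and boundary $C^{1,\alpha}$ estimates for uniformly elliptic equations, followed by Schauder estimates, bound all its derivatives \cite{GT,LU}. It then solves a linear equation with smooth bounded coefficients, and the linear $H^m$ theory applies. For large $m$ the map $w\mapsto(-\dv Df(\nabla w)+\ep w,\,w|_{\partial\Omega})$ is $C^1$ from $H^m(\Omega)$ to $H^{m-2}(\Omega)\times H^{m-1/2}(\R^{n-1})$. Its derivative is invertible by the Lax--Milgram theorem and linear regularity. The inverse function theorem gives the last claim.
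\end{proof}

\section{Potentials of compactly supported sources}\label{s.far}

In this section $\rho\in L^\infty(\R^n)$ is supported in $B_{R_0}$, with $R_0\geq1$. We prove the following more detailed version of Theorem \ref{t.main-far}.

\begin{theorem}\label{t.far}
For a weak solution $u\in C^1(\R^n)$ of \eqref{e.main} the following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $\nabla u\to0$ at infinity;
\item $u=o(|x|)$ at infinity;
\item $u$ is bounded from above or from below;
\item $u-U$ has a finite limit at infinity.
\end{enumerate}
A solution with these properties exists, and it is unique up to an additive constant.
\end{theorem}

Clearly (a) implies (b). Since $U$ is monotone in $|x|$, (d) implies (c). Uniqueness follows from (d) and comparison in large balls. The other implications are Lemmas \ref{l.onesided}, \ref{l.decay} and \ref{l.sliding}, and existence is part of Proposition \ref{p.approx}. Throughout we write $T(z)=\min\{\max\{z,s_1\},s_2\}$ for the truncation at two levels $s_1<s_2$.

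\subsection{One-sided bounds}

\begin{lemma}\label{l.onesided}
Property (b) implies (c).
\end{lemma}

\begin{proof}
Let $v_R$ minimize $\int_{B_R}f(\nabla v)$ with $v=u$ on $\partial B_R$. Then $\osc_{B_R}v_R=o(R)$, so $\sup_{B_{R/2}}|\nabla v_R|\to0$ by Theorem \ref{t.lieberman}(i). Call $z_R=u-v_R$. Along a sequence $R\to\infty$ the sign of $z_R(0)$ is constant, say $z_R(0)\geq0$. By comparison in $B_R\setminus B_{R_0}$,
\[
 z_R\leq\max\Big\{0,\sup_{B_{R_0}}z_R\Big\}\leq z_R(0)+\osc_{B_{R_0}}z_R\quad\hbox{in }B_R .
\]
In the limit, $u\leq u(0)+\osc_{B_{R_0}}u$. The other sign gives a lower bound.
\end{proof}

\subsection{Decay of the field}

\begin{lemma}\label{l.decay}
If (c) holds, then $u$ has a limit $\ell\in[-\infty,+\infty]$ at infinity, and
\begin{equation}\label{e.decay}
 a(|\nabla u(x)|)\leq C(n,\delta)\,\|\rho\|_1\,|x|^{1-n}\quad\hbox{for }|x|\geq2R_0 .
\end{equation}
In particular (a) holds.
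\end{lemma}

\begin{proof}
The limit exists by Theorem \ref{t.lieberman}(ii) and Lemma \ref{l.limit}, applied to $u$ or $-u$. If $\ell\notin[s_1,s_2]$, then $T(u)-T(\ell)$ has compact support. Using it as a test function,
\[
 \int_{\{s_1<u<s_2\}}a(|\nabla u|)|\nabla u|\,dx\leq\|\rho\|_1(s_2-s_1).
\]
This extends to all $s_1<s_2$, by splitting the interval at $\ell$ and noting that $\nabla u=0$ a.e.\ on level sets. So \eqref{e.flux} holds in every ball with $M=\|\rho\|_1$.

Fix $|x|\geq2R_0$ and call $r=|x|/2$. Let $y_0$ maximize
\[
 y\mapsto(r-|y-x|)^{n-1}a(|\nabla u(y)|)
\]
over $\overline{B_r(x)}$. We may assume that the maximum is positive. With $d=r-|y_0-x|$ we have $|\nabla u|\leq2^{(n-1)/\delta}|\nabla u(y_0)|$ in $B_{d/2}(y_0)$, where $\rho=0$. By Lemma \ref{l.point} the maximum is at most $C\|\rho\|_1$. Evaluating at $y=x$ gives \eqref{e.decay}.
\end{proof}

\subsection{Precise asymptotics via sliding}

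\begin{lemma}\label{l.sliding}
Property (c) implies (d).
\end{lemma}

\begin{proof}
Changing the signs of $u$ and $\rho$ if necessary, we assume that $u$ is bounded from below. Call $R_1=2R_0$ and $M=\max_{\partial B_{R_1}}|u-U|$.

{\bf Step 1.} We claim that for each $R>R_1$
\begin{equation}\label{e.xR}
 |u(x_R)-U(x_R)|\leq M\quad\hbox{for some }x_R\in\partial B_R .
\end{equation}
Otherwise $h=u-U$ satisfies $h>M$ on all of $\partial B_R$, or $h<-M$ on all of it. Consider the first case, the second being symmetric. Choose $M<s_1<s_2<\min_{\partial B_R}h$. Let $\zeta=(s_2-T(h))/(s_2-s_1)$ in $B_R\setminus B_{R_1}$, extended by $1$ inside and by $0$ outside. Both $\int\A(\nabla u)\cdot\nabla\zeta$ and $\int\A(\nabla U)\cdot\nabla\zeta$ equal $Q$. Subtracting and using the strict monotonicity of $\A$ gives $\nabla\zeta=0$ a.e., which is absurd.

If $U$ is bounded, then \eqref{e.xR} shows that the limit $\ell$ of Lemma \ref{l.decay} is finite, and we are done. Otherwise \eqref{e.xR} forces $U\to+\infty$. Then $U=U_{q_0}$ with $q_0=|Q|/\omega>0$, where
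\[
 U_q(x):=\int_1^{|x|}a^{-1}(q\,r^{1-n})\,dr,\qquad q>0 .
\]
Each $U_q$ solves the homogeneous equation away from the origin. For $|x|\geq1$,
\begin{equation}\label{e.ratio}
 (q'/q)^\delta\,U_q\leq U_{q'}\leq(q'/q)^{1/\delta}\,U_q\quad\hbox{if }q\leq q' .
\end{equation}

{\bf Step 2.} From now on we work in $\{|x|\geq R_1\}$. Define
\begin{align*}
 q^*&=\inf\{q\geq q_0:\ u-U_q\hbox{ is bounded from above}\},\\
 q_*&=\sup\{0<q\leq q_0:\ u-U_q\hbox{ is bounded from below}\}.
\end{align*}
The first set is nonempty by \eqref{e.decay}. The second is nonempty by \eqref{e.ratio}, because \eqref{e.xR} and Harnack's inequality for $u-\inf u$ give $u\geq cU-C$ with $c>0$.

For $q\in[q_*/2,2q^*]$, \eqref{e.decay} shows that $|\nabla u|+|\nabla U_q|$ is comparable to $a^{-1}(|x|^{1-n})$. By \eqref{e.secant}, $u-U_q$ solves a linear divergence form equation whose ellipticity ratio on $B_{2R}\setminus B_{R/2}$ is bounded independently of $R$ and $q$. By Moser's Harnack inequality, $\pm(u-U_q)$ satisfy \eqref{e.sphere} with a constant $C_1$ which is independent of $q$.

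Suppose that $q^*>q_0$, and call $\kappa=1-(q_0/q^*)^\delta>0$. For $q\in(q^*,2q^*)$ choose $C_q\geq0$ so that $h=U_q-u+C_q\geq0$. By \eqref{e.xR} and \eqref{e.ratio}, $h(x_R)\geq\kappa U_{q^*}(x_R)-M$. So $h\geq(\kappa U_{q^*}-M)/C_1$ near infinity, and
\[
 u\leq\big[(q/q^*)^{1/\delta}-\kappa/C_1\big]U_{q^*}+C_q' .
\]
For $q$ close to $q^*$ the bracket is less than $1$. By \eqref{e.ratio} this contradicts the definition of $q^*$. Hence $q^*=q_0$. The same argument with $h=u-U_q+C_q$ and $q\uparrow q_*$ shows that $q_*=q_0$.

{\bf Step 3.} For $q>q_0$, Step 2 and \eqref{e.ratio} give $u-U_q\to-\infty$. By comparison, $u-U_q\leq\max_{\partial B_{R_1}}(u-U_q)$. Letting $q\downarrow q_0$ we find $u-U\leq M$, and similarly $u-U\geq-M$. Now Lemma \ref{l.limit} applies to the bounded function $u-U$.
\end{proof}

\subsection{Approximation by regular media}
There are regular $a_j$ which satisfy \eqref{e.structure} with the same $\delta$ and converge to $a$ locally uniformly on $[0,\infty)$. To construct them, restrict $s\mapsto\log a(e^s)$ to $[-j,j]$, continue it with slope $1$, mollify at scale $1/j$, and call the result $\log a_j(e^s)$. Let $f_j$ be the corresponding integrands.

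\begin{proposition}\label{p.approx}
Let $\rho_j\in C_c^\infty(B_{R_0})$ be uniformly bounded, with $\rho_j\to\rho$ in $L^1$. Let $u_j\in H^\infty(\R^n)$ solve
\[
 -\dv Df_j(\nabla u_j)+\tfrac1ju_j=\rho_j .
\]
Then, along a subsequence, $u_j-u_j(0)$ converges in $C^1_{\rm loc}$ to a potential $u$ of $\rho$. Moreover $\|\nabla u\|_\infty$ is bounded in terms of $n$, $a$, $\|\rho\|_1$ and $\sup_j\|\rho_j\|_\infty$.
\end{proposition}

\begin{proof}
By the maximum principle $\|u_j/j\|_\infty\leq\|\rho_j\|_\infty$. Testing with approximations of $\sgn u_j$ gives $\|u_j/j\|_1\leq\|\rho_j\|_1$. Testing with $T(u_j)-T(0)$, which has the sign of $u_j$, gives \eqref{e.flux} for $u_j$ and $a_j$ with $M=\|\rho_j\|_1$. Apply Lemma \ref{l.point}, with $r=\lambda=1$ and source $\rho_j-u_j/j$, at a maximum point of $|\nabla u_j|$. This yields
\[
 a_j(\|\nabla u_j\|_\infty)\leq\max\{2\|\rho_j\|_\infty,\,C\|\rho_j\|_1\}.
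\]
So the gradients are uniformly bounded. By Theorem \ref{t.lieberman}(i), a subsequence of $u_j-u_j(0)$ converges in $C^1_{\rm loc}$ to some $u$.

The oscillation of $u_j/j$ on any fixed ball $B_R$ tends to $0$. So the $L^1$ bound gives $\limsup|u_j(0)|/j\leq\|\rho\|_1/|B_R|$ for every $R$. Thus $u_j/j\to0$ locally uniformly, and $u$ solves \eqref{e.main}.

We may assume that the sign of $u_j(0)$ is constant, say $u_j(0)\geq0$. The maximum principle outside $B_{R_0}$ gives $u_j\leq u_j(0)+\osc_{B_{R_0}}u_j$. Hence $u$ is bounded from above, and it is a potential by Lemma \ref{l.decay}. The other sign is symmetric.
\end{proof}

\section{The push-pull inequality}\label{s.pushpull}

The heart of the matter is the following statement for regular media.

\begin{proposition}\label{p.regular}
Let $a$ be regular, $\ep>0$ and $t_0<t_1$. Let $\rho\in C_c^\infty(\R^n)$ satisfy $\rho\geq0$ in $\{x_1<t_1\}$, $\rho\leq0$ in $\{x_1>t_1\}$, and $\rho\not\equiv0$ in $\{x_1<t_0\}$. Then the solution $u\in H^\infty(\R^n)$ of \eqref{e.screened} satisfies \eqref{e.pushpull}.
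\end{proposition}

\subsection{Reduction to regular media}
We first explain how the general case follows.

\begin{proof}[Proof of Theorem \ref{t.pushpull}]
Fix a nonzero $0\leq\varphi\in C_c^\infty(\{x_1<t_0\})$. Let $\rho_j$ be the sum of $\varphi/j$ and the mollification, at scale $1/j$, of $\rho\mathbf 1_{\{|x_1-t_1|>1/j\}}$. Then $\rho_j$ satisfies the hypotheses of Proposition \ref{p.regular}. By Proposition \ref{p.approx} and the uniqueness of the potential, the corresponding solutions satisfy $\nabla u_j\to\nabla u$ locally uniformly along a subsequence. So \eqref{e.pushpull} passes to the limit.
\end{proof}

For the rest of the section we work under the hypotheses of Proposition \ref{p.regular}. We write $u_1=\partial_1u$. The symbols $\nabla'$, $\dv'$ and $D'f$ refer to the last $n-1$ variables. All the functions being integrated below are at least quadratic in $H^\infty$ functions, which justifies the integrations by parts.

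\subsection{The stress on a plane}
Define the normal stress density
\[
 \Theta[u]:=\Phi(\nabla u)+\tfrac\ep2u^2,\qquad\Phi(p):=f(p)-p_1\,\partial_{p_1}f(p).
\]
The function $\Phi$ is even in $p_1$. It is strictly decreasing in $|p_1|$, since $\partial_{p_1}\Phi=-p_1\partial_{p_1}^2f$. From \eqref{e.screened} we compute
\begin{equation}\label{e.noether}
 \partial_1\Theta[u]=\rho\,u_1+\dv'\big(u_1D'f(\nabla u)\big).
\end{equation}
So $S(t):=\int\Theta[u](t,x')\,dx'$ satisfies
\begin{equation}\label{e.force}
 \int_{\{t_0<x_1<t_1\}}\rho\,u_1\,dx=S(t_1)-S(t_0).
\end{equation}

For each $t$ let $w^t\in H^\infty(\Omega)$ be the source-free solution from Lemma \ref{l.smooth}(ii) with $w^t(0,x')=u(t,x')$. Integrating \eqref{e.noether} for $w^t$ over $\Omega$ gives the Rellich identity $\int\Theta[w^t](0,x')\,dx'=0$. Therefore
\begin{equation}\label{e.S}
 S(t)=\int\sigma(t,x')\,dx',\qquad\sigma(t,x'):=\Theta[u](t,x')-\Theta[w^t](0,x').
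\end{equation}
In what follows, boundary values of $w^t$ are taken at $(0,x')$ and those of $u$ at $(t,x')$. We set
\begin{equation}\label{e.h}
 h_R:=u_1-w^t_1,\qquad h_L:=-u_1-w^t_1 .
\end{equation}

\begin{lemma}\label{l.signs}
For $t\in[t_0,t_1]$ we have $h_L>0$ everywhere, and $\{\sigma<0\}=\{h_R<0\}$. For $t=t_1$ we have $h_R\leq0$ and $\sigma\leq0$ everywhere.
\end{lemma}

\begin{proof}
The reflected function $\bar u(x)=u(t-x_1,x')$ solves \eqref{e.screened} in $\Omega$ with a nonnegative source which is not identically zero. It has the same trace as $w^t$. Thus $\bar u-w^t$ is a supersolution of a linear uniformly elliptic equation with smooth coefficients, and it vanishes on $\partial\Omega$ and at infinity. By the strong maximum principle and Hopf's lemma, $h_L=\partial_1(\bar u-w^t)>0$ on $\partial\Omega$.

When $t=t_1$, the function $u(t_1+x_1,x')$ is a subsolution in $\Omega$. It lies below $w^{t_1}$, and so $h_R\leq0$.

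Finally, $u$ and $w^t$ have the same values and tangential derivatives on the plane. By the monotonicity of $\Phi$, the sign of $\sigma$ is that of $(w^t_1)^2-u_1^2=h_Lh_R$.
\end{proof}

\subsection{Monotonicity of the negative stress}

\begin{proposition}\label{p.monotone}
The function
\[
 N(t):=\int\max\{-\sigma(t,x'),0\}\,dx'
\]
is nondecreasing on $[t_0,t_1]$.
\end{proposition}

\begin{proof}
By Lemma \ref{l.smooth}, $t\mapsto w^t$ is $C^1$ with values in every $H^m(\Omega)$. So $\sigma$ is $C^1$ in $(t,x')$, and also as a function of $t$ with values in $L^1(\R^{n-1})$. By Fubini's theorem and Lemma \ref{l.signs}, $N$ is absolutely continuous and, for a.e.\ $t\in(t_0,t_1)$,
\begin{equation}\label{e.Nprime}
 N'(t)=-\int_E\partial_t\sigma\,dx',\qquad E:=\{x':h_R<0\}.
\end{equation}

{\bf Step 1.} We compute $\partial_t\sigma$. Fix $t$, and call $w=w^t$, $\dot w=\partial_tw^t$ and $A=D^2f(\nabla w)$. Both $w_1$ and $\dot w$ solve the linearized equation
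\begin{equation}\label{e.linear}
 -\dv(A\nabla z)+\ep z=0\quad\hbox{in }\Omega,
\end{equation}
and $\dot w=u_1$ on $\partial\Omega$. So the functions \eqref{e.h} extend to the solutions
\[
 h_R=\dot w-w_1,\qquad h_L=-\dot w-w_1
\]
of \eqref{e.linear}, which vanish at infinity. By Lemma \ref{l.signs} and the strong maximum principle, $h_L>0$ in $\overline\Omega$. Define
\[
 J:=\dot w\,A\nabla w_1-w_1A\nabla\dot w=\tfrac12\big(h_LA\nabla h_R-h_RA\nabla h_L\big).
\]
Since $A$ is symmetric, $\dv J=0$ in $\Omega$.

Differentiating the definition of $\Theta$,
\[
 \partial_t\Theta[w^t]=D'f(\nabla w)\cdot\nabla'\dot w-w_1(A\nabla\dot w)\cdot e_1+\ep w\dot w .
\]
The equation for $w$ reads $\ep w=\dv'D'f(\nabla w)+(A\nabla w_1)\cdot e_1$. Substituting it gives
\[
 \partial_t\Theta[w^t]=\dv'\big(\dot w\,D'f(\nabla w)\big)+J\cdot e_1 .
\]
We subtract this from \eqref{e.noether} and use $\dot w=u_1$ on the plane, to obtain
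\begin{equation}\label{e.sigmat}
 \partial_t\sigma=\rho\,u_1+\dv'X-J\cdot e_1,\qquad X:=u_1\big(D'f(\nabla u)-D'f(\nabla w)\big).
\end{equation}

{\bf Step 2.} We integrate the three terms of \eqref{e.sigmat} over $E$. On $E$ we have $u_1=\frac12(h_R-h_L)<0$, while $\rho\geq0$ because $t<t_1$. Thus
\begin{equation}\label{e.term1}
 \int_E\rho\,u_1\,dx'\leq0 .
\end{equation}

On the plane $\nabla u-\nabla w=h_Re_1$. So $X=h_RY$, where
\[
 Y=u_1\int_0^1\partial_{p_1}D'f(\nabla w+sh_Re_1)\,ds\in H^1(\R^{n-1};\R^{n-1}).
\]
The field $\min\{h_R,0\}\,Y$ lies in $W^{1,1}(\R^{n-1})$, and its divergence is $\mathbf 1_E\dv'X$. Thus
\begin{equation}\label{e.term2}
 \int_E\dv'X\,dx'=0 .
\end{equation}

For the last term call $\theta=h_R/h_L$. This function is smooth in $\overline\Omega$, and $J=\frac12h_L^2A\nabla\theta$. Let $\psi:\R\to[0,1]$ be smooth and nonincreasing, and let $0\leq\chi\in C_c^\infty(\R^n)$. By the divergence theorem,
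\begin{align*}
 \int_{\partial\Omega}\chi\,\psi(\theta)\,J\cdot e_1\,dx'
 &=-\frac12\int_\Omega\chi\,\psi'(\theta)\,h_L^2\,A\nabla\theta\cdot\nabla\theta\,dx-\int_\Omega\psi(\theta)\,\nabla\chi\cdot J\,dx\\
 &\geq-\|\nabla\chi\|_\infty\|J\|_{L^1(\Omega)} .
\end{align*}
The field $J$ is integrable both in $\Omega$ and on $\partial\Omega$. Let $\chi\uparrow1$ with $\|\nabla\chi\|_\infty\to0$, and then let $\psi\uparrow\mathbf 1_{(-\infty,0)}$. We find
\begin{equation}\label{e.term3}
 \int_EJ\cdot e_1\,dx'\geq0 .
\end{equation}
Inserting \eqref{e.sigmat}--\eqref{e.term3} in \eqref{e.Nprime} gives $N'\geq0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p.regular}]
By \eqref{e.S} we always have $S\geq-N$. Equality holds at $t_1$, where $\sigma\leq0$ by Lemma \ref{l.signs}. Hence
\[
 S(t_0)\geq-N(t_0)\geq-N(t_1)=S(t_1),
\]
and \eqref{e.force} completes the proof.
\end{proof}

\section{Strict inequality and capacity}\label{s.strict}

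\subsection{Media with a linear weak-field limit}
A configuration with equality in \eqref{e.pushpull} maximizes the force among all admissible sources. We show that the resulting optimality conditions cannot hold.

\begin{proof}[Proof of Theorem \ref{t.strict}]
Now $\A\in C^1(\R^n)$, and $D\A$ is uniformly positive definite on bounded sets. Write $\rho=\rho_L+\rho_M+\rho_R$ for the parts of $\rho$ to the left of, inside, and to the right of the slab. Suppose, for a contradiction, that $\int\rho_M\,u_1=0$.

{\bf Step 1.} We compute the first variation of the force. Let $\mathcal H$ be the Hilbert space of functions with gradient in $L^2(\R^n)$, modulo constants. The class $C_c^\infty(\R^n)$ is dense in it. Call $A=D\A(\nabla u)$, and let $g\in\mathcal H$ solve
\begin{equation}\label{e.adjoint}
 \int A\nabla g\cdot\nabla\zeta\,dx=\int\rho_M\,\partial_1\zeta\,dx\quad\hbox{for all }\zeta\in\mathcal H .
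\end{equation}

Let $\eta$ be bounded and compactly supported, with $\int\eta=0$. Let $u^\tau$ be a potential of $\rho+\tau\eta$, $0<\tau\leq1$. By Proposition \ref{p.approx} and uniqueness, the gradients $\nabla u^\tau$ are uniformly bounded. So $z^\tau=(u^\tau-u)/\tau$ solves
\[
 -\dv(A^\tau\nabla z^\tau)=\eta,\qquad A^\tau=A(\nabla u^\tau,\nabla u),
\]
with ellipticity constants independent of $\tau$. The two sources have the same integral, so by Theorem \ref{t.far}(d) we can normalize $z^\tau\to0$ at infinity. Testing with $(\pm z^\tau-s)_+$ and letting $s\downarrow0$ shows that $z^\tau\in\mathcal H$.

The functional $\zeta\mapsto\int\eta\zeta$ is bounded on $\mathcal H$ by Poincar\'e's inequality. Hence $z^\tau$ is bounded in $\mathcal H$. In particular $\nabla u^\tau-\nabla u\to0$ in $L^2$, and $A^\tau\to A$ boundedly in measure. It follows that $z^\tau$ converges weakly to the solution $z\in\mathcal H$ of $-\dv(A\nabla z)=\eta$. By \eqref{e.adjoint}, $\int\rho_M\,\partial_1z=\int\eta g$.

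Now let $\Sigma=\{t_0'<x_1<t_1'\}$ be any slab with $\rho\mathbf 1_\Sigma=\rho_M$. Suppose that, for small $\tau>0$, the source $\rho+\tau\eta$ is nonnegative in $\{x_1<t_1'\}$ and nonpositive in $\{x_1>t_1'\}$. Theorem \ref{t.pushpull} gives $\int_\Sigma(\rho+\tau\eta)\,\partial_1u^\tau\leq0$. Dividing by $\tau$ and letting $\tau\to0$,
\begin{equation}\label{e.variation}
 \int\eta\,g\,dx+\int_\Sigma\eta\,u_1\,dx\leq0 .
\end{equation}

{\bf Step 2.} We show that $u_1$ vanishes in a layer. Assume that $\rho_L\not\equiv0$. Let $V_L$ be the largest open half-space $\{x_1<c\}$ which misses $\supp\rho_M$. Let $V_M$ be the largest open slab or half-space, parallel to the given planes, which contains $\supp\rho_M$ and misses $\supp(\rho_L+\rho_R)$.

Take $0\leq\varphi\in C_c^\infty(V_L)$ with $\int\varphi=1$, and let $\eta=\varphi-\rho_L/\int\rho_L$. We can choose $\Sigma$ disjoint from $\supp\eta$. Then \eqref{e.variation} gives
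\[
 \int\varphi\,g\leq\frac{\int\rho_L\,g}{\int\rho_L}.
\]
In $V_L$ the function $g$ is a continuous solution of $\dv(A\nabla g)=0$. As $\varphi$ is arbitrary, $g$ is bounded above in $V_L$ by its own average with respect to $\rho_L$. It therefore attains its maximum on $\supp\rho_L$, and is constant in $V_L$ by the strong maximum principle.

Next take $\varphi$ supported in $V_M$, let $\eta=\varphi-\rho_M/\int\rho_M$, and choose $\Sigma\supset\supp\eta$. In the same way, $g+u_1$ is bounded above in $V_M$ by its average with respect to $\rho_M$. Difference quotients show that $u\in H^2_{\rm loc}$ and that $\int A\nabla u_1\cdot\nabla\zeta=-\int\rho\,\partial_1\zeta$ for $\zeta\in C_c^\infty$. Together with \eqref{e.adjoint}, this shows that $g+u_1$ solves the homogeneous equation in $V_M$. So it is constant there.

Consequently $u_1$ is constant in the layer $V_L\cap V_M$, which separates $\rho_L$ from $\rho_M$. The constant is zero because $\nabla u\to0$ at infinity.

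{\bf Step 3.} In the layer, $u$ is a function of $x'$ alone. This function, viewed on all of $\R^n$, is a source-free solution with sublinear growth. By Theorem \ref{t.far} it is a constant $c_0$. Let $\tilde u$ equal $u$ to the left of the layer and $c_0$ elsewhere. Then $\tilde u$ is a potential of $\rho_L\geq0$. By Theorem \ref{t.far}(d) it has a limit in $[-\infty,+\infty]$ at infinity, and this limit must be $c_0$. By comparison $\tilde u\geq c_0$. The strong maximum principle then forces $\tilde u\equiv c_0$, which contradicts $\rho_L\not\equiv0$.

If $\rho_L\equiv0$, then $\rho_R\not\equiv0$. We replace $V_L$ by the largest half-space $V_R=\{x_1>c\}$ which misses $\supp\rho_M$, and use $\eta=-\varphi+|\rho_R|/\int|\rho_R|$. Now $g$ attains its minimum over $V_R$ on $\supp\rho_R$, so it is constant in $V_R$. The rest of the argument is the same, with the layer $V_M\cap V_R$ and with $-\tilde u$ in place of $\tilde u$.
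\end{proof}

\subsection{Separating two conductors}

\begin{proof}[Proof of Corollary \ref{c.cap}]
Let $\mathcal D$ be the completion of $C_c^\infty(\R^n)$ in the norm $\|\nabla v\|_p$, and let $\|\cdot\|_*$ be the dual norm. Recall the dual description
\begin{equation}\label{e.dual}
 \Capa_p(K)^{1/p}=\max\{\nu(K):\ \nu\geq0\hbox{ a measure on }K,\ \|\nu\|_*\leq1\},
\end{equation}
in which the maximum is attained by a multiple of the equilibrium measure.

Let $\rho_1,\rho_2\geq0$ be smooth, with compact supports in $\{x_1<0\}$ and $\{x_1>0\}$ respectively. For $t\geq0$ call $\rho^t=\rho_1+\rho_2(\cdot-te_1)$ and
\[
 W(t):=\max_{v\in\mathcal D}\int\Big(\rho^tv-\frac1p|\nabla v|^p\Big)dx=\frac{p-1}{p}\,\|\rho^t\|_*^{p/(p-1)} .
\]
The maximizer $u^t$ is a bounded solution of $-\Delta_pu^t=\rho^t$, so it is a potential by Theorem \ref{t.far}. The dual norm is differentiable away from zero, as $\mathcal D$ is uniformly convex. Hence
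\[
 W'(t)=\int(\partial_t\rho^t)\,u^t\,dx=\int\rho_2(x-te_1)\,\partial_1u^t\,dx\leq0
\]
by Theorem \ref{t.pushpull}. So $\|\rho^t\|_*$ is nonincreasing in $t$.

By mollification the same holds when $\rho_1,\rho_2$ are nonnegative measures in $\mathcal D^*$ with such supports. Given $0\leq s<t$, take an optimal measure in \eqref{e.dual} for $K_1\cup(K_2+se_1)$. Its left and right parts both lie in $\mathcal D^*$. Translating the right part by $(t-s)e_1$ produces an admissible measure for $K_1\cup(K_2+te_1)$ with the same mass.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ASS} S. N. Armstrong, B. Sirakov and C. K. Smart, \emph{Fundamental solutions of homogeneous fully nonlinear elliptic equations}, Comm. Pure Appl. Math. \textbf{64} (2011), 737--777.

\bibitem{BM} J. Bekenstein and M. Milgrom, \emph{Does the missing mass problem signal the breakdown of Newtonian gravity?}, Astrophys. J. \textbf{286} (1984), 7--14.

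\bibitem{BS} F. Brock and A. Yu. Solynin, \emph{An approach to symmetrization via polarization}, Trans. Amer. Math. Soc. \textbf{352} (2000), 1759--1796.

\bibitem{FK} W. M. Feldman and I. C. Kim, \emph{Solutions of the Bernoulli one-phase problem with a defect}, arXiv preprint (2026).

\bibitem{FL} R. Ferraro and M. E. Lipchak, \emph{Born--Infeld corrections to Coulombian interactions}, arXiv:hep-th/0609141.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, Springer, Berlin, 2001.

\bibitem{Kato} T. Kato, \emph{Schr\"odinger operators with singular potentials}, Israel J. Math. \textbf{13} (1972), 135--148.

\bibitem{KV} S. Kichenassamy and L. V\'eron, \emph{Singular solutions of the $p$-Laplace equation}, Math. Ann. \textbf{275} (1986), 599--615.

\bibitem{LU} O. A. Ladyzhenskaya and N. N. Ural'tseva, \emph{Linear and quasilinear elliptic equations}, Academic Press, New York, 1968.

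\bibitem{Landkof} N. S. Landkof, \emph{Foundations of modern potential theory}, Springer, Berlin, 1972.

\bibitem{Lieberman} G. M. Lieberman, \emph{The natural generalization of the natural conditions of Ladyzhenskaya and Ural'tseva for elliptic equations}, Comm. Partial Differential Equations \textbf{16} (1991), 311--361.

\bibitem{M02} M. Milgrom, \emph{Forces in nonlinear media}, J. Phys. A \textbf{35} (2002); arXiv:math-ph/0112040.

\bibitem{M12} M. Milgrom, \emph{Practically linear analogs of the Born--Infeld and other nonlinear theories}, Phys. Rev. D \textbf{85} (2012); arXiv:1204.2683.

\bibitem{Rellich} F. Rellich, \emph{Darstellung der Eigenwerte von $\Delta u+\lambda u=0$ durch ein Randintegral}, Math. Z. \textbf{46} (1940), 635--636.

\bibitem{Serrin} J. Serrin, \emph{Isolated singularities of solutions of quasi-linear equations}, Acta Math. \textbf{113} (1965), 219--240.

\end{thebibliography}

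\end{document}
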